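\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\tH}{\tilde H}
\newcommand{\Quad}{\R^n_{\geq 0}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Polynomial Barcode Growth]{A Short Proof of Polynomial Barcode
  Growth for Toric-Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

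\subjclass[2020]{53D40, 37J12, 37B40}
\keywords{Barcodes, Floer homology, symplectic homology, toric domains,
  symplectic toric manifolds}

\begin{abstract}
  We give a short proof of the theorem of Barut and Ginzburg that, in
  dimension $2n$, the number of bars grows at most as a polynomial of
  degree $n$ for convex, concave or real analytic toric domains, and
  for Hamiltonians of the same three types on closed toric manifolds.
  Every case, including that of non-smooth domains, is reduced to one
  elementary count of fixed points. The resulting bounds are explicit
  and do not depend on the length of the bars.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper we revisit the growth of Floer and symplectic homology
barcodes for Hamiltonian systems integrable by a torus action. Barut
and Ginzburg, \cite{BG}, showed that under a convexity, concavity or
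analyticity assumption this growth is polynomial, of degree at most
half the dimension. They did so for smooth toric domains, for
non-smooth convex or concave toric domains, and for closed toric
manifolds. Our purpose is to obtain all three results, in full
generality, from a single short argument.

Barcodes entered symplectic dynamics through \cite{PS,UZ}. The
exponential growth rate of the number of bars, known as barcode
entropy, is closely tied to topological entropy; see
\cite{CGG,FLS,CGGM:Reeb}. The polynomial bounds of \cite{BG} describe
the opposite, integrable, end of the picture, and an account of them
based on that paper is given in \cite[Sec.\ 6]{CGGM:Topics}. For toric
domains there is now also a sheaf-theoretic chain model, \cite{LZ},
motivated by a conjecture from \cite{Ir}. We will not need it, nor any
other information about the Floer differential.

As in \cite{BG}, we bound the number of bars by counting invariant
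tori labeled by lattice points. The proof becomes shorter because of
two changes. First, we do not perturb the boundary of a smooth domain
and do not analyze its Reeb orbits. We add a generic linear function
of the moment map to a Hamiltonian which computes symplectic homology,
and then domains and closed manifolds are handled by the same
statement. Second, this statement involves only one number: the
largest number of non-degenerate critical points that a function can
have on a face after a linear function is added to it. Convexity,
concavity and analyticity serve only to show that this number is
finite.

The paper is organized as follows. Section \ref{sec:results} contains
the statements and a comparison with the original proof. In Section
\ref{sec:closed} we count fixed points and settle the case of closed
manifolds. The one fact about symplectic homology that we need is
established in Section \ref{sec:SH}, and toric domains are treated in
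Section \ref{sec:domains}.

\section{Main results}
\label{sec:results}

Throughout the paper homology is ungraded and is taken over a fixed
field. Hamiltonian vector fields are defined by $i_{X_H}\omega=-dH$,
and $\varphi_H$ is the time-one map of the flow $\varphi^t_H$.

\subsection{Toric domains}
\label{sec:toric}
Let $\mu(z)=\pi(|z_1|^2,\ldots,|z_n|^2)$ be the standard moment map on
$\C^n$. A (star-shaped) \emph{toric domain} is a set
$$
W=\mu^{-1}(\Omega),\qquad \Omega=\{x\in\Quad\mid F(x)\leq 1\},
$$
where $F$ is continuous, homogeneous of degree one and positive away
from the origin. We call $W$ \emph{smooth} or \emph{real analytic} if
$F$ has an extension of that class to a neighborhood of
$\Quad\setminus\{0\}$. We call $W$ \emph{convex} or \emph{concave} if
$F$ has a convex or, respectively, concave homogeneous extension to an
open convex cone containing $\Quad\setminus\{0\}$.

In the polar coordinates of \cite[Sec.\ 2.1]{BG} we have
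$F=r/f(\theta)$. Convexity and concavity are defined there by
requiring that $\{F\leq 1\}$ or, respectively, $\{F\geq 1\}$ be convex
for some extension of $f$. By homogeneity the extended function $F$ is
then convex or concave, so all domains considered in \cite{BG} are
covered.

\subsection{Barcode growth for toric domains}
\label{sec:results-domains}
For a smooth star-shaped domain $W$, let $\fb_\eps(W,s)$ be the number
of bars of its filtered symplectic homology which begin below $s$ and
are longer than $\eps>0$; see Section \ref{sec:SH}.

\begin{Theorem}[{\cite[Thm.\ 2.3]{BG}}]
  \label{thm:smooth}
  Let $W$ be a toric domain which is either real analytic, or smooth
  and convex or concave. Set $L=\max_j\sup_{\Quad\setminus\{0\}}|\p_jF|$.
  There is a constant $N$, depending only on $\Omega$, such that
  $$
  \fb_\eps(W,s)\leq N(4Ls+3)^n
  $$
  for all $\eps>0$ and $s>0$. In the convex and concave cases $N=1$.
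\end{Theorem}

The right-hand side is at most $C_ns^n+C_0$ with $C_n=(8L)^nN$ and
$C_0=6^nN$, which is how the bound is stated in \cite{BG}. The same
remark applies to the next two theorems.

When $W$ is not smooth, $\fb_\eps(W,s)$ is by definition the lower
limit of $\fb_\eps(U,s)$ as smooth star-shaped domains $U$ approach
$W$ in the symplectic Banach--Mazur distance; see \cite[Sec.\
4.2]{BG}. About this distance we only need to know that it is at most
$\ln c$ when $c^{-1}W\subset U\subset cW$, as the inclusion maps show.

\begin{Theorem}[{\cite[Thm.\ 2.5]{BG}}]
  \label{thm:nonsmooth}
  Let $W$ be a convex or concave toric domain, possibly not smooth.
  There is a constant $L'$, depending only on $\Omega$, such that
  $\fb_\eps(W,s)\leq (4L's+3)^n$ for all $\eps>0$ and $s>0$.
\end{Theorem}

\subsection{Barcode growth for closed toric manifolds}
\label{sec:results-closed}
Let $M^{2n}$ be a closed symplectic toric manifold with moment map
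$\mu$ and moment polytope $P=\mu(M)$. As in \cite{BG}, we take $M$ to
be weakly monotone, only in order to have Floer homology available.
For a non-degenerate Hamiltonian $H$, denote by $\fb_\eps(\varphi_H)$
the number of bars longer than $\eps$ in its barcode, \cite{UZ}. This
number is at most the number of generators of the Floer complex, and
hence at most $\#\Fix(\varphi_H)$. For a general $H$, it is defined as
the lower limit over non-degenerate $C^\infty$-approximations,
\cite{CGG}.

For a smooth function $h$ on $P$, put $\|dh_x\|=\max_e|dh_x(e)|$,
where $e$ runs through the primitive integer vectors parallel to the
edges of $P$.

\begin{Theorem}[{\cite[Thm.\ 2.6]{BG}}]
  \label{thm:closed}
  Let $H=h\circ\mu$, where $h$ is smooth and convex or concave on $P$,
  or real analytic near $P$. Let $\nu$ be the number of vertices of
  $P$ and $L=\max_P\|dh\|$. There is a constant $N$, depending only on
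  $h$, such that
  $$
  \fb_\eps\big(\varphi_H^k\big)\leq \nu N(4Lk+3)^n
  $$
  for all $\eps>0$ and $k\in\N$. In the convex and concave cases $N=1$.
\end{Theorem}

\subsection{Discussion: comparison with the original proof}
\label{sec:discussion}
In \cite{BG} closed manifolds and domains have separate proofs, and
each of these branches into a convex and an analytic case. For domains
the argument uses strictly convex approximations, formulas for the
Gauss map and for the periods of Reeb orbits, and, in the analytic
case, an inductive choice of rotations of $\p\Omega$. Non-smooth
domains require in addition an estimate on the radial derivative of a
mollified function. None of these steps occurs below. Theorem
\ref{thm:count} and Lemma \ref{lemma:radial} replace the first three,
and a smoothing that preserves homogeneity removes the last.

Several of our ingredients are borrowed. The lattice count is that of
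\cite{BG}, and related calculations appear in \cite{GH}. Adding a
generic linear function is the device used in \cite[Sec.\ 3]{BG} for
analytic Hamiltonians on closed manifolds; our point is that it
suffices in all cases. The uniform finiteness of fibers of analytic
maps is used in \cite{BG} as well. Step 3 in the proof of Theorem
\ref{thm:count} is the usual Morse--Bott splitting (cf.\ \cite{CFHW}),
written in coordinates. Lemma \ref{lemma:bars} is a form of the Morse
inequalities. The smoothing in Section \ref{sec:pf-nonsmooth} is a
variant of the regularization of support functions in \cite[Sec.\
3.4]{Sc}.

\section{Proof of Theorem \ref{thm:closed}}
\label{sec:closed}

We prove a statement about fixed points which will also be applied to
domains. Accordingly, in this section $M$ is either a closed toric
manifold or $\C^n$. In the latter case $P=\Quad$, $\nu=1$ and
$\|dh\|=\max_j|\p_jh|$.

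Recall the standard atlas of $M$, which has one chart for each vertex
of $P$; see \cite{De,DP}. Let $x_1,\ldots,x_n$ be the affine
coordinates centered at the vertex whose basis consists of the
primitive edge vectors issuing from it. The open faces adjacent to the
vertex are indexed by the subsets $J\subset\{1,\ldots,n\}$: on the
face $\Delta_J$ we have $x_j>0$ for $j\in J$ and $x_j=0$ otherwise.
The chart identifies $\mu^{-1}(\bigcup_J\Delta_J)$ symplectically with
an open subset of $\C^n$ in such a way that $x_j\circ\mu=\pi|z_j|^2$.
In the chart,
\begin{equation}
  \label{eq:flow}
  \varphi_{h\circ\mu}(z)=\big(e^{2\pi i\,\p_jh(x)}z_j\big)_{j=1}^n,
  \qquad x=\mu(z).
\end{equation}
We write $\p_Jh=(\p_jh)_{j\in J}$.

For a smooth function $h$ on $P$, let $N(h)\leq\infty$ be the supremum
of the number of non-degenerate critical points of $(h-\ell)|_\Delta$,
taken over all open faces $\Delta$ and all linear functions $\ell$.
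A zero-dimensional manifold is regarded as consisting of
non-degenerate critical points, so $N(h)\geq 1$.

\begin{Theorem}
  \label{thm:count}
  Let $H=h\circ\mu$ with $\Fix(\varphi_H)$ compact, and let $R\geq 0$.
  There exist non-degenerate Hamiltonians $\tH\colon S^1\times M\to\R$,
  arbitrarily $C^\infty$-close to $H$ and equal to $H$ outside a fixed
  compact set, such that $\varphi_{\tH}$ has at most
  $$
  \nu N(h)(4R+3)^n
  $$
  fixed points over the set $\{x\in P\mid \|dh_x\|\leq R\}$.
\end{Theorem}

\begin{proof}
  \emph{Step 1: adding a linear function.} In every chart consider the
  maps
  $$
  \p_Ih\colon\Delta_J\to\R^I,\qquad J\subset I\subset\{1,\ldots,n\}.
  $$
  By Sard's theorem, for almost every linear function $\lambda$ none
  of these maps has a critical value in $\Z^I-\p_I\lambda$. Take a
  small such $\lambda$ and set $g=h+\lambda$ and
  $\varphi=\varphi_{g\circ\mu}$. If $M=\C^n$, we first multiply
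  $\lambda$ by a fixed compactly supported function equal to one near
  $\mu(\Fix(\varphi_H))$. For small $\lambda$ all fixed points of
  $\varphi$ lie over the interior of the set where this function
  equals one, so it plays no further role.

  By \eqref{eq:flow}, $\Fix(\varphi)$ is the union of the tori
  $\mu^{-1}(x)$ with $x\in\Delta_J$ and $\p_Jg(x)\in\Z^J$. At such a
  point $x$,
  \begin{itemize}
  \item[(a)] the Hessian $B$ of $h|_{\Delta_J}$ is non-degenerate, and
  \item[(b)] $\p_jg(x)\notin\Z$ for all $j\notin J$.
  \end{itemize}
  Indeed, (a) follows by taking $I=J$. For (b) take $I=J\cup\{j\}$;
  then all points of $\Delta_J$ are critical for dimension reasons. By
  (b), every fixed point near $\mu^{-1}(x)$ lies over $\Delta_J$, and
  then by (a) it lies over $x$. Thus the fixed tori are isolated, and
  by compactness there are finitely many of them.

  \emph{Step 2: counting the tori.} Consider a fixed torus over
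  $x\in\Delta_J$ with $\|dh_x\|\leq R$, and let $p=\p_Jg(x)\in\Z^J$.
  We have $|p_j|\leq R+|\p_j\lambda|$. Since $p_j$ is an integer and
  $\lambda$ is small, $|p_j|\leq R$. This leaves at most
  $(2R+1)^{|J|}$ values of $p$. By (a), $x$ is a non-degenerate
  critical point of $h+\lambda-\sum_{j\in J}p_jx_j$ on $\Delta_J$, so
  each value of $p$ occurs for at most $N(h)$ points $x$. If we replace
  each torus by $2^{|J|}$ points, the total over all charts and faces
  is therefore at most
  $$
  \nu N(h)\sum_J\big(2(2R+1)\big)^{|J|}=\nu N(h)(4R+3)^n.
  $$

  \emph{Step 3: splitting the tori.} Near a fixed torus use the
  coordinates $(y,\theta,w)$, where
  $z_j=\sqrt{y_j/\pi}\,e^{2\pi i\theta_j}$ for $j\in J$ and
  $w=(z_j)_{j\notin J}$. Let $K$ be a compactly supported function
  equal to $\frac1{2\pi}\sum_{j\in J}\cos 2\pi\theta_j$ near each
  fixed torus. For small $\delta>0$, all fixed points of
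  $\psi=\varphi\circ\varphi_K^\delta$ lie close to these tori, where
  $$
  \varphi^\delta_K(y,\theta,w)=(y+\delta\sin 2\pi\theta,\ \theta,\ w),
  $$
  the sine being taken componentwise. As $\varphi$ preserves $y$, a
  fixed point of $\psi$ has $\sin 2\pi\theta=0$. It is then fixed by
  $\varphi_K^\delta$, and hence by $\varphi$. So $\Fix(\psi)$ consists
  of the $2^{|J|}$ points with $\theta_j\in\{0,1/2\}$ on each torus.
  At these points
  $$
  d\psi(\xi,\eta,\zeta)=\big(\xi+D\eta,\ \eta+B(\xi+D\eta),\ Q\zeta\big),
  $$
  where $D$ and $Q$ are diagonal with entries $\pm2\pi\delta$ and,
  respectively, $e^{2\pi i\,\p_jg(x)}$, $j\notin J$. A vector fixed by
  $d\psi$ has $\eta=0$, then $\xi=0$ by (a), and $\zeta=0$ by (b).
  Thus $\psi$ is non-degenerate. Finally, $\psi=\varphi_{\tH}$ for
  $\tH_t=g\circ\mu+\delta\beta(t)\,K\circ\varphi_{g\circ\mu}^{-t}$,
  where $\beta$ is a bump function in $(0,1)$ with integral one.
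\end{proof}

In the analytic case we use a classical theorem of Gabrielov; see
\cite{Ga} and \cite[Thm.\ 3.14]{BM}:
\begin{itemize}
\item[(G)] \emph{If $X\subset\R^n$ is a bounded semianalytic set and
    $G$ is a real analytic map from a neighborhood of $\bar X$ to
    $\R^d$, then the number of connected components of
    $X\cap G^{-1}(v)$ is bounded independently of $v$.}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
  A non-degenerate critical point is a connected component of the
  critical set. If $h$ is convex or concave, the critical set of
  $(h-\ell)|_\Delta$ is convex, and so $N(h)=1$. If $h$ is real
  analytic, this set is a fiber of the gradient map of $h|_\Delta$,
  and so $N(h)<\infty$ by (G). Since $N(kh)=N(h)$, it remains to apply
  Theorem \ref{thm:count} to $kh$ with $R=Lk$.
\end{proof}

\section{Symplectic homology and the number of bars}
\label{sec:SH}

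We recall the definition, referring to \cite{CFH,Vi,CGGM:Reeb} for
details. Let $W\subset\C^n$ be a smooth star-shaped domain and let $r$
be the function, homogeneous of degree two, which equals one on
$\p W$. For a toric domain, $r=F\circ\mu$. The set $\CS$ formed by
zero and the periods of closed Reeb orbits on $\p W$ is closed and
nowhere dense.

Let $\CH$ be the set of non-degenerate Hamiltonians on
$S^1\times\C^n$ which are negative on $W$ and are increasing linear
functions of $r$ outside a compact set. For $H\in\CH$, the space
$\HF^t(H)$ is the homology of a complex generated by the one-periodic
orbits $\gamma$ whose action
$\CA_H(\gamma)=\int_\gamma\alpha-\int_{S^1}H_\tau(\gamma(\tau))\,d\tau$
is less than $t$. Here $\alpha$ is the standard Liouville form. For
$t\notin\CS$,
$$
\SH^t(W)=\varinjlim_{H\in\CH}\HF^t(H),
$$
where the limit is taken along the continuation maps for $H\leq H'$.
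These maps commute with the maps induced by increasing $t$. The spaces
$\SH^t(W)$, extended to all $t$ by left continuity, form a persistence
module. It is a direct sum of interval modules, and the intervals
$(a,b]$ that occur are its \emph{bars}.

\begin{Lemma}
  \label{lemma:bars}
  Suppose that at least $m$ bars begin below $s$. Then there is
  $H_0\in\CH$ such that every $H\in\CH$ with $H\geq H_0$ has at least
  $m$ one-periodic orbits of action less than $s$.
\end{Lemma}

\begin{proof}
  Fix $m$ such bars and points $t_1<\cdots<t_l<s$ outside $\CS$ so
  that each of these bars contains some $t_i$. Put $t_0=-\infty$. Let
  $m_i$ be the number of the chosen bars for which $t_i$ is the first
  such point. They give $m_i$ classes in $\SH^{t_i}(W)$ that are
  linearly independent modulo the image of $\SH^{t_{i-1}}(W)$. There
  are finitely many classes in all, so they lift to the Floer homology
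  of one Hamiltonian $H_0$, and hence of every $H\geq H_0$. The lifts
  to $\HF^{t_i}(H)$ are independent modulo the image of
  $\HF^{t_{i-1}}(H)$. By the long exact sequence, $H$ has at least
  $m_i$ orbits with action in $[t_{i-1},t_i)$. Now sum over $i$.
\end{proof}

\section{Proofs of Theorems \ref{thm:smooth} and \ref{thm:nonsmooth}}
\label{sec:domains}

\subsection{Proof of Theorem \ref{thm:smooth}}
\label{sec:pf-smooth}
We will apply Theorem \ref{thm:count} to $h=\chi\circ F$, and the
first task is to bound $N(h)$.

\begin{Lemma}
  \label{lemma:radial}
  Let $W$ be as in Theorem \ref{thm:smooth}. There is $N<\infty$,
  equal to one in the convex and concave cases, such that
  $N(\chi\circ F)\leq N$ for every smooth convex function $\chi$ on
  $[0,\infty)$ which is constant near zero.
\end{Lemma}

\begin{proof}
  Fix $J\neq\emptyset$ and a linear function $\ell$, and let
  $\Sigma=\Delta_J\cap\{F=1\}$. Write the points of $\Delta_J$ as
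  $ry$ with $r>0$ and $y\in\Sigma$. Then
  $$
  (\chi\circ F-\ell)(ry)=\chi(r)-r\ell(y).
  $$
  At a critical point of this function, $y$ is critical for
  $\ell|_\Sigma$ and $\chi'(r)=\ell(y)$, and the Hessian is the direct
  sum of $\chi''(r)$ and $-r\operatorname{Hess}_y(\ell|_\Sigma)$. If
  the point is non-degenerate, then so is $y$, and $\chi''(r)>0$.
  Since $\chi'$ is non-negative and monotone, it follows that
  $\ell(y)>0$ and that $r$ is determined by $y$. Hence it is enough to
  bound the number of isolated points of the set
  $$
  Z=\{y\in\Sigma\mid y\text{ is critical for }\ell|_\Sigma
  \text{ and }\ell(y)>0\}.
  $$

  By Euler's identity, $y\in Z$ exactly when $\p_J\ell=T\,\p_JF(y)$
  for some $T>0$, and then $T=\ell(y)$. So $Z$ is empty or is a fiber
  of the map $\p_JF/|\p_JF|$ on $\Sigma$, and in the analytic case (G)
  gives the bound. If $F$ is convex and $y\in Z$, the convex function
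  $TF-\ell$ on $\Delta_J$ has the critical point $y$ with critical
  value zero, and thus is non-negative. Therefore $T=\max_\Sigma\ell$
  does not depend on $y$, and
  $Z=\{x\in\Delta_J\mid F(x)\leq 1,\ \ell(x)=T\}$. This set is convex
  and so has at most one isolated point. If $F$ is concave, the same
  holds with $T=\min_\Sigma\ell$ and $F(x)\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
  Suppose that at least $m$ bars begin below $s$, and let $H_0$ be as
  in Lemma \ref{lemma:bars}. Choose a smooth convex function $\chi$
  which is a negative constant on $[0,1]$, is linear at infinity with
  slope outside $\CS$, and satisfies $H:=\chi(r)>H_0$. Then
  $H=h\circ\mu$ with $h=\chi\circ F$, and $\Fix(\varphi_H)$ is
  compact. By convexity, a one-periodic orbit of $H$ on the level $r$
  has action
  $$
  \CA_H=r\chi'(r)-\chi(r)\geq\chi'(r)-\chi(1)>\chi'(r).
  $$
  Since $\|dh\|\leq L\chi'(F)$, every fixed point $z$ of $\varphi_H$
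  satisfies
  \begin{equation}
    \label{eq:action}
    \|dh_{\mu(z)}\|<L\cdot(\text{the action of the orbit of }z).
  \end{equation}

  Let $\tH$ be given by Theorem \ref{thm:count} with $R=Ls$. If $\tH$
  is close enough to $H$, then $\tH\in\CH$ and $\tH\geq H_0$.
  Moreover, by compactness, the strict inequality \eqref{eq:action}
  persists for the fixed points and actions of $\tH$. So all orbits of
  $\tH$ of action less than $s$ start over $\{\|dh\|\leq Ls\}$, and
  Lemmas \ref{lemma:bars} and \ref{lemma:radial} yield
  $m\leq N(4Ls+3)^n$. This bounds the number of all bars beginning
  below $s$, whatever their length.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonsmooth}}
\label{sec:pf-nonsmooth}
Put $\sigma(x)=x_1+\cdots+x_n$. A convex or concave function on an
open set is locally Lipschitz. By homogeneity and the compactness of
the simplex $S=\Quad\cap\{\sigma=1\}$, the extension of $F$ is
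Lipschitz, with some constant $L_0$, on an open convex cone $\CC$
containing $\Quad\setminus\{0\}$. Let $\rho_\delta\geq0$ be an even
mollifier supported in the $\delta$-ball of $\R^n$, and set
$$
F_\delta(x)=\int F\big(x+\sigma(x)y\big)\rho_\delta(y)\,dy
=\sigma(x)\,(F*\rho_\delta)\big(x/\sigma(x)\big).
$$
For small $\delta$, the maps $x\mapsto x+\sigma(x)y$ with
$|y|\leq\delta$ are linear, have norm at most two, and send a smaller
open convex cone containing $\Quad\setminus\{0\}$ into $\CC$. On that
cone the first expression shows that $F_\delta$ is homogeneous,
$2L_0$-Lipschitz, and convex or concave together with $F$. The second
shows that $F_\delta$ is smooth and that $F_\delta\to F$ uniformly on
$S$ as $\delta\to0$.

Thus $W_\delta=\{F_\delta\circ\mu\leq1\}$ is a smooth convex or
concave toric domain, and $c_\delta^{-1}W\subset W_\delta\subset
c_\delta W$ with $c_\delta\to1$. By Theorem \ref{thm:smooth},
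$$
\fb_\eps(W,s)\leq\liminf_{\delta\to0}\fb_\eps(W_\delta,s)\leq(8L_0s+3)^n,
$$
which is the required bound with $L'=2L_0$. \qed

\end{document}
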